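\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\st}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\pf}{\vspace{3mm}\noindent{\sl proof:} }
\newcommand{\pfof}[1]{\vspace{3mm}\noindent{\sl proof of #1:} }
\newcommand{\fin}{\hfill$\square$}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Category, depth and odd elements of square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a finite dimensional ideal in the homotopy Lie algebra of a path connected space of finite category. We show that the rational category exceeds the depth by at least half the dimension of the cone of odd elements $x\in R$ with $[x,x]=0$. For the radical this gives
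$$\dim R_\od\leq \dim R_\ev+2(\cat-\depth).$$
F\'elix had conjectured the inequality without the last term, and that is known to be false. We prove that it does hold for simply connected spaces of finite type with $\cat\leq\depth+1$, and that this range is sharp. For local rings of residue characteristic zero, the same method bounds the whole radical in terms of the codepth or the Loewy length.
\end{abstract}

\vspace{5mm}{\small{\bf Keywords:} Lusternik--Schnirelmann category, depth, homotopy Lie algebra, radical, local rings.}

\vspace{1cm}

The ground field $k$ has characteristic zero throughout. By a \emph{minimal algebra} we mean a commutative differential graded algebra (cdga) $A=(\land V,d)$ in which the $\mathbb Z$-graded vector space $V$ has a well ordered homogeneous basis with $dv\in\land^{\geq2}V_{<v}$. Minimal Sullivan models of spaces are examples, and local rings provide others. Write
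$$d=d_2+d_3+\cdots,\qquad d_r(V)\subset\land^rV.$$
The \emph{homotopy Lie algebra} $L$ of $A$ is given by $sL=\Hom(V,k)$, with bracket dual to $d_2$. Thus $L_\ev$ is dual to $V^\od$ and $L_\od$ is dual to $V^\ev$. The \emph{radical} of $L$ is the sum of its solvable ideals.

For a simply connected space of finite type and finite category, F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT} proved that the radical $R$ is finite dimensional and that
$$\dim R_\ev\leq\depth\leq\cat.$$
This gives no estimate for $R_\od$, because an abelian Lie algebra on finitely many odd generators has depth zero. F\'elix conjectured that $\dim R_\od\leq\dim R_\ev$, as is the case for elliptic spaces \cite{FrH}, but Simoncini \cite{Sim} found a counterexample. Here we show that the excess of $\dim R_\od$ over $\dim R_\ev$ is controlled by the gap between category and depth.

To treat spaces and rings together we use the following forms of the two invariants. The cdga $C=(\land V,d_2)$ has a second gradation, by word length, which we call \emph{weight}. Its acyclic closure $\overline C=C\otimes\land\overline V$ is a semifree resolution of $k$ in which $\overline V$ has weight zero (see the Appendix).

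\st{Definition.} The \emph{depth} of $A$ is the least $s$ (or $\infty$) such that $\Hom_C(\overline C,C)$ has non-zero homology in weight $s$. The \emph{category} of $A$, $\cat A$, is the least $n$ (or $\infty$) such that the inclusion of $A$ in $\widehat A=\prod_i\land^iV$ factors through $A/\land^{>n}V$ in the derived category of $A$-modules.

\vspace{3mm}
When $V=V^{\geq2}$ has finite type, $\depth A$ is the usual depth, namely the least $s$ with $\mathrm{Ext}^s_{UL}(k,UL)\neq0$. Indeed, the dual of the standard $UL$-free resolution of $k$ is then an acyclic closure for $C$.

To a finite dimensional graded ideal $R\subset L$ we attach the affine cone
$$\cN(R)=\{x\in R_\od\otimes\overline k\ \vert\ [x,x]=0\},$$
where $\overline k$ is an algebraic closure. The elements $x$ need not be homogeneous. Our main result is

\st{Theorem 1.} Let $A$ be a minimal algebra of finite category. Then every finite dimensional ideal $R$ in its homotopy Lie algebra satisfies
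$$\cat A\ \geq\ \depth A+\tfrac12\dim\cN(R).$$

\vspace{1mm}
We combine this with the classical estimate for the even part, which is proved in this generality in Section 1.

\st{Proposition 1.} Every finite dimensional ideal $R\subset L$ satisfies $\dim R_\ev\leq\depth A$.

\vspace{3mm}
Now let $A$ be the minimal Sullivan model of a path connected space $X$, with $k=\mathbb Q$, and write $\depth X=\depth A$. Let $\cat_0X$ be the least $n$ for which $A$ is a homotopy retract of the cdga $A/\land^{>n}V$. Then $\cat A\leq\cat_0X\leq\cat X$, the second inequality being in \cite[Chap.~9]{RHTII}. If $\cat X<\infty$, the radical of $L$ is finite dimensional without any hypothesis on $\pi_1(X)$ or on the Betti numbers \cite[Prop.~9.6]{FH22}.

\st{Theorem 2.} Let $X$ be any path connected space of finite category, and let $R$ be the radical of its homotopy Lie algebra. Then
$$\dim R_\od\ \leq\ \dim R_\ev+2(\cat_0X-\depth X).$$

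\pf The cone $\cN(R)$ is cut out by $\dim R_\ev$ quadrics, and so
\begin{equation}\label{krull}
\dim\cN(R)\geq\dim R_\od-\dim R_\ev .
\end{equation}
Now apply Theorem 1. \fin

\vspace{3mm}
In view of Proposition 1, Theorem 2 contains the weaker bound $\dim R\leq2\cat_0X$. When the gap between category and depth is small, the correction term can be dropped.

\st{Theorem 3.} Let $X$ be simply connected, of finite type and of finite category. If $\cat_0X\leq\depth X+1$, then the radical satisfies $\dim R_\od\leq\dim R_\ev$.

\st{Example.} For $c\geq1$ let $X$ be a formal finite complex with cohomology
$$\mathbb Q[x_1,\dots,x_c,z]/(x_1^2,\dots,x_c^2,z)^2,\qquad |x_i|=2,\quad |z|=4.$$
Start from the minimal model of $\mathbb Q[z_1,\dots,z_c,z]/(z_1,\dots,z_c,z)^2$, which has quadratic differential and a free homotopy Lie algebra. The flat base change $z_i=x_i^2$ turns it into the minimal model of $X$. The $x_i$ do not occur in $d_2$. Hence $L$ is the product of an abelian Lie algebra on $c$ odd generators with a subalgebra of codimension $c$ in that free Lie algebra. This subalgebra is free and infinite dimensional. Therefore
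$$R_\ev=0,\qquad\dim R_\od=c,\qquad\depth X=1.$$
Since $X$ is formal, $\cat_0X$ is the cup length, which is $c+2$. Taking $c=1$ shows that Theorem 3 fails when $\cat_0X=\depth X+2$. Letting $c$ grow shows that a linear correction term is needed in Theorem 2.

\vspace{3mm}
Next let $(S,\mathfrak m,k)$ be a commutative noetherian local ring. Its homotopy Lie algebra $\pi^*(S)$ has enveloping algebra $\mathrm{Ext}_S(k,k)$. The radicals of $\pi^*(S)$ and $\pi^{\geq2}(S)$ are finite dimensional \cite{FHJLT}.

\st{Theorem 4.} Let $(S,\mathfrak m,k)$ be a local ring with $k$ of characteristic zero. Suppose that either
\begin{enumerate}
\item[(i)] $R$ is the radical of $\pi^{\geq2}(S)$ and $n=\dim_k\mathfrak m/\mathfrak m^2-\depth S$, or
\item[(ii)] $R$ is the radical of $\pi^*(S)$ and $\mathfrak m^{n+1}=0$.
\end{enumerate}
Then $\dim R_\ev+\frac12\dim\cN(R)\leq n$. In particular $\dim R\leq2n$.

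\st{Corollary.} Let $S=k[[x_1,\dots,x_q]]/(f_1,\dots,f_q)$ be artinian, with each $f_i$ of order at least two. If the quadratic parts of the $f_i$ define a cone of dimension $c$, then $\mathfrak m^{\,q+\lceil c/2\rceil}\neq0$.

\pf Here $\pi^*(S)=\pi^1\oplus\pi^2$ is its own radical, and $\dim\pi^2=q$. The bracket on $\pi^1$ is given by the quadratic parts of the $f_i$, so that $\dim\cN(\pi^*(S))=c$. Apply Theorem 4(ii). \fin

\vspace{3mm}
Two questions are left unanswered. The Example shows that the best coefficient in Theorem 2 lies between $1$ and $2$, and we do not determine it. Also, our proof uses resolution of singularities and a vanishing theorem, and gives nothing for rings of positive residue characteristic.

\vspace{3mm}
When $R=0$, Theorem 1 is the depth theorem of \cite{FHJLT}, which F\'elix and Halperin \cite{FH18} extended to arbitrary spaces. Proposition 2 below refines the argument behind that theorem. It is also shown in \cite{FHJLT} that $\cat=\depth$ forces $UL$ to have finite global dimension, and this excludes odd elements of square zero. For elliptic spaces, Ghorbal and Jessup \cite{GJ} proved that $\cat_0X$ is at least $\dim L_\ev$ plus the dimension of the odd part of the centre. Their coefficient is better than ours, but they count only central elements. The cone $\cN(R)$ is the self-commuting cone of Duflo and Serganova \cite{DS}. Vanishing theorems for differential forms were used to control infinitesimal neighbourhoods by Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ}, and Section 2 uses that idea. There we map $A$ to an algebra of logarithmic forms on an equivariant resolution of a component of $\cN(R)$, and apply the vanishing theorem of Steenbrink \cite{St}.

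\section{Depth and retractions}

\emph{In this section $A=(\land V,d)$ is any minimal algebra.}

\vspace{3mm}
Let $R\subset L$ be a finite dimensional ideal. Denote its annihilator by $W\subset V$ and choose a graded complement, $V=W\oplus T$. Since $R$ is an ideal,
\begin{equation}\label{ideal}
d_2W\subset\land^2W.
\end{equation}
We identify $T$ with $V/W$. Then $\dim T^\od=\dim R_\ev$, and $\land T^\ev$ is the algebra of polynomial functions on $R_\od$.

\pfof{Proposition 1} Put $r=\dim T^\od$. The subspaces $W\cap V_{\leq v}$, followed by the subspaces $W+V_{\leq v}$, give a new well ordered basis for the minimal algebra $C$ in which a basis of $W$ comes first. We take $T$ to be spanned by the remaining vectors. Weight graded semifree resolutions of $k$ are unique up to homotopy equivalence, so we may use the acyclic closure built from this basis. It contains the acyclic closure $\land W\otimes\land\overline W$ of $\land W$.

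Filter $C$ by the ideals $\land^{\geq i}W\otimes\land T$. The filtration is finite in each weight, and its quotients are sums of copies of the quotient cdga $\land T$, generated in weights $\geq0$. It is therefore enough to show, for any graded vector space $N$ of weight zero, that
$$\Hom_C(\overline C,N\otimes\land T)=\Hom_{\land T}(k\otimes_{\land W}\overline C,\,N\otimes\land T)$$
has no homology in weights $<r$.

The inclusion $\land W\otimes\land\overline W\to\overline C$ is a quasi-isomorphism of semifree $\land W$-modules. Hence $\land\overline W\to k\otimes_{\land W}\overline C$ is a quasi-isomorphism, and so is the retraction which kills $T$ and $\overline T$. Thus $k\otimes_{\land W}\overline C$ is a semifree resolution of the trivial $\land T$-module $\land\overline W$. It may be replaced by $\land\overline W\otimes\overline{\land T}$, where $\overline{\land T}$ is the acyclic closure of $\land T$. Since each $\land^sT$ is finite dimensional, our complex becomes $\Hom(\land\overline W\otimes K,N)$, where
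$$K=\overline{\land T}\otimes_{\land T}\Big(\bigoplus_s\Hom(\land^sT,k)\Big),\qquad K_s=\land\overline T\otimes\Hom(\land^sT,k).$$
(The complex $K$ is the weight graded form of the one that computes the invariant $\mathcal T$ of \cite{FHG}.) It remains to see that $H_s(K)=0$ for $s\neq r$.

Assign positive integers $\nu(v)=\nu(\overline v)$ to the basis vectors of $T$, and extend $\nu$ additively to monomials. Let them grow so fast that every monomial in the differential of $v$, and every monomial other than $v$ in the differential of $\overline v$, has value less than $\nu(v)$. For monomials $a\in\land\overline T$ and $b\in\land T$, give $a\otimes b^*$ the filtration degree $\nu(a)-\nu(b)$. This increasing filtration is exhaustive, and it is bounded below on each $K_s$. The associated graded complex is a tensor product of Koszul complexes, one for each $v$. If $v$ is odd, the homology of its factor is spanned by $1\otimes v^*$, with $s=1$. If $v$ is even, it is spanned by $\overline v\otimes1^*$, with $s=0$. Hence $H(K)$ is concentrated in $s=r$. \fin

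\vspace{3mm}
Suppose now that $\cat A=n<\infty$. Lemma A.1 provides a cdga
$$(P,D)=A\otimes M,\qquad M=(\land V'/\land^{>n}V')\otimes\land\overline V,$$
which is a semifree resolution of the $A$-module $A/\land^{>n}V$. Here $V$ and its copy $V'$ have weight one and $\overline V$ has weight zero. Thus $M$ lives in weights $0,\dots,n$. We have $D=D_2+D_3+\cdots$, where $D_r$ raises weight by $r-1$.

Adjoin a variable $\tau$ of degree $0$ and weight $-1$, and set
$$A_\tau=\Big(A[\tau],\ \sum_r\tau^{r-2}d_r\Big),\qquad P_\tau=\Big(P[\tau],\ \sum_r\tau^{r-2}D_r\Big).$$
Both differentials are homogeneous of weight one.

\st{Proposition 2.} We have $\depth A\leq n$. For each $j\geq n-\depth A$ there is a morphism of $A_\tau$-modules
$$\rho_\tau:P_\tau\to A_\tau/(\tau^{j+1})\qquad\mbox{with}\qquad\rho_\tau(1)=\tau^j.$$

\pf By the definition of $\cat A$ there is a morphism of $A$-modules $\rho:P\to\widehat A$ with $\rho(1)$ homologous to $1$. Since $1$ belongs to an $A$-basis of $P$, we can arrange by a homotopy that $\rho(1)=1$. Write $\rho=\sum_{w\geq-n}\rho_w$, where $\rho_w:P\to A$ is $A$-linear and raises weight by $w$.

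Filter the $C$-module $(P,D_2)$ by word length in $V'$. The quotients are the modules $\overline C\otimes\land^iV'$, $0\leq i\leq n$. Consequently $\Hom_C((P,D_2),C)$ has no homology in weights $w<\depth A-n$.

Let $\rho_w$ be the lowest non-zero component of $\rho$. Then $w\leq0$, because $\rho(1)=1$, and $d_2\rho_w=\rho_wD_2$. If $w<\depth A-n$, then $\rho_w=d_2h+hD_2$ for some $A$-linear $h$ of weight $w-1$. This weight is negative, so $h(1)=0$. Therefore $\rho-(dh+hD)$ still sends $1$ to $1$, and all its components have weight greater than $w$.

After finitely many such steps the lowest weight satisfies $\depth A-n\leq w\leq0$. This proves the first assertion. For the second, put $\rho_\tau=\sum_w\tau^{w+j}\rho_w$. \fin

\vspace{3mm}
In what follows, cdga's may be graded by parity only.

\st{Proposition 3.} Let $A_\tau\to B$ be a morphism of cdga's such that the image of $V^\ev$ generates the unit ideal of $B$. Then $H(P_\tau\otimes_{A_\tau}B)=0$.

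\pf Denote the differential of this cdga by $D$. Let $\mathfrak a$ be the ideal generated by the nilpotent elements and by the $D\overline u$, for $u$ an even basis vector of $V$. It contains $V'$ and all odd elements. By Lemma A.1, $D\overline u+u$ lies in the ideal generated by $V'$ and $V_{<u}$. Induction along the basis gives $V\subset\mathfrak a$, and so $1\in\mathfrak a$.

Write $1=\sum b_iD\overline u_i+\epsilon$ with the $b_i$ even and $\epsilon$ nilpotent. Since the $\overline u_i$ are odd, the boundary $z=D(\sum b_i\overline u_i)$ differs from $1$ by a nilpotent element. Thus $z$ is invertible and $z^{-1}$ is a cycle. It follows that $1=z^{-1}z$ is a boundary. \fin

\section{Proof of Theorem 1}

Put $j=\cat A-\depth A$ and $c=\dim\cN(R)$. We must show that $2j\geq c$. Since $j\geq0$ we may suppose $c\geq1$. Fix $\rho_\tau$ as in Proposition 2, and then extend scalars so that $k$ is algebraically closed.

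We shall construct a sheaf of $A_\tau$-algebras. Propositions 2 and 3 will make $\tau^j$ a boundary in its \v Cech complex, and Steenbrink's theorem will forbid this when $2j<c$.

Let $(t_\alpha)$ be a basis of $V^\od$, and write
$$d_2u=\sum_\alpha t_\alpha\,\theta_\alpha(u)\quad(u\in V^\ev),\qquad d_2t_\alpha\in Q_\alpha+\land^2V^\od .$$
Here $\theta_\alpha$ is an endomorphism of $V^\ev$, and $Q_\alpha\in\land^2V^\ev$. Extend $\theta_\alpha$ to a derivation of $\land V^\ev$. The component of $d_2^2t_\beta=0$ in $V^\od\otimes\land^2V^\ev$ shows that each $\theta_\alpha$ preserves the span of the $Q_\beta$.

By (\ref{ideal}), $\theta_\alpha$ preserves $W^\ev$, and so defines a linear vector field on $R_\od$. Only finitely many of these fields are non-zero, because $T$ is finite dimensional. The restrictions of the $Q_\beta$ to $R_\od$ are equations for $\cN(R)$. Let $G\subset GL(R_\od)$ be the identity component of the stabilizer of their span. Then $G$ contains the scalars, and its Lie algebra contains the fields $\theta_\alpha$.

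Choose an irreducible component $Z$ of $\cN(R)$ of dimension $c$, with its reduced structure. It is preserved by the connected group $G$. Let $Y\to\mathbb P(Z)$ be a $G$-equivariant resolution, with divisor $E$, as in Theorem A.2. Let $\cL$ be the pull-back of $\cO(1)$ to $Y$, and set
$$\widehat Y=Y\times_{\mathbb P(Z)}(Z\setminus0),\qquad\pi:\widehat Y\to R_\od .$$
Thus $\widehat Y$ is a principal $\mathbb G_m$-bundle over $Y$, and $\pi$ is birational onto $Z$. Each $u\in V^\ev$ gives a function $\pi^*u$ on $\widehat Y$. These functions have no common zero, and
\begin{equation}\label{quad}
\pi^*Q_\alpha=0.
\end{equation}
The action of $G$ lifts $\theta_\alpha$ to a vector field $\widehat\theta_\alpha$ on $\widehat Y$. It commutes with the scalars, is tangent to the inverse image $\widehat E$ of $E$, and satisfies
\begin{equation}\label{lift}
\widehat\theta_\alpha(\pi^*u)=\pi^*\theta_\alpha(u).
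\end{equation}

Write $\Omega^a=\Omega^a_{\widehat Y}(\log\widehat E)$. Contraction with $\widehat\theta_\alpha$ is a map $\iota_\alpha:\Omega^1\to\cO_{\widehat Y}$. Under the action of the scalars, the direct image of $\Omega^a$ on $Y$ is a sum of eigensheaves $\Omega^a_m$, $m\in\mathbb Z$. These fit in exact sequences
$$0\to\Omega^a_Y(\log E)\otimes\cL^m\to\Omega^a_m\to\Omega^{a-1}_Y(\log E)\otimes\cL^m\to0.$$
Since $\dim Y=c-1$, Theorem A.3 gives
\begin{equation}\label{van}
H^i(Y,\Omega^a_m)=0\qquad\mbox{if }m<0\mbox{ and }i+a<c-1.
\end{equation}

Now consider the sheaf of cdga's on $\widehat Y$
$$\cB=\Omega^*\otimes_kA_\tau .$$
Its differential $D$ is the sum of the de Rham differential $d_{dR}$ and the differential of $A_\tau$. Give $\Omega^a_m$ the weight $m+a$, so that $D$ is homogeneous of weight one. For $u\in V^\ev$ and $\omega\in\Omega^1$ put
$$\xi(u)=u-\pi^*u,\qquad\omega^h=\omega-\sum_\alpha t_\alpha\,\iota_\alpha(\omega).$$
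Both substitutions preserve weight, and $\omega\mapsto\omega^h$ is $\cO_{\widehat Y}$-linear. Let $u$ run through a basis of $V^\ev$ and $\omega$ through a local basis of $\Omega^1$. Then $\cB$ is locally the free commutative graded $\cO_{\widehat Y}$-algebra on the following generators, to which we assign \emph{orders}:
$$\begin{array}{c|cccc}
\mbox{generator}&t_\alpha&\xi(u)&\tau&\omega^h\\ \hline
\mbox{order}&1&2&2&3
\end{array}$$
Functions have order zero. Let $F^p\subset\cB$ be the ideal spanned by the monomials of order at least $p$. It does not depend on the local basis, and $F^p=\cB$ for $p\leq0$. Each $\cB/F^p$ is a locally free $\cO_{\widehat Y}$-module.

\st{Proposition 4.} $D(F^p)\subset F^{p+1}$ for all $p$.

\pf Since $D$ is a derivation, it suffices to check functions and generators. For a function $f$,
$$Df=(d_{dR}f)^h+\sum_\alpha t_\alpha\,\widehat\theta_\alpha(f)\in F^1.$$
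Substituting $u=\pi^*u+\xi(u)$ and using (\ref{quad}), we find $Q_\alpha\in F^2$. The other terms of $Dt_\alpha$ are quadratic in the $t_\beta$ or divisible by $\tau$. Hence $Dt_\alpha\in F^2$.

Every odd element $b\in A_\tau$ lies in the ideal generated by the $t_\alpha$. It follows that $b\in F^1$, then that $D(A_\tau)\subset F^1$, and then that $Db\in F^2$.

For $u\in V^\ev$ we have $Du=\sum t_\alpha\theta_\alpha(u)+\tau b$, with $b\in A_\tau$ odd. By (\ref{lift}),
\begin{equation}\label{xi}
D\xi(u)=\sum_\alpha t_\alpha\,\xi(\theta_\alpha u)+\tau b-(d_{dR}\pi^*u)^h\in F^3.
\end{equation}

It remains to show that $D\omega^h\in F^4$. Apply $D$ to (\ref{xi}). By the cases already treated, the differentials of $t_\alpha\xi(\theta_\alpha u)$ and $\tau b$ lie in $F^4$. So the assertion holds for $\omega=d_{dR}\pi^*u$. Moreover $Df\cdot\omega^h\in F^4$ for every function $f$, and therefore
$$\Omega^1\to\cB/F^4,\qquad\omega\mapsto D\omega^h,$$
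is $\cO_{\widehat Y}$-linear. Since $\pi$ is birational onto $Z$, the forms $d_{dR}\pi^*u$ generate $\Omega^1$ on a dense open set. The map vanishes there, and its target is locally free. Hence it is zero. \fin

\vspace{3mm}
In particular $\cB'=\cB/F^{2j+1}$ is a sheaf of cdga's, in which $\tau^{j+1}=0$ and $\tau^j\neq0$. Choose a finite affine open cover of $Y$, and pull it back to an affine cover of $\widehat Y$. Let $\check C(\cB')$ be the total alternating \v Cech complex for this cover. Its differential is $\partial=\delta\pm D$, where $\delta$ is the \v Cech coboundary.

\st{Proposition 5.} If $2j<c$, then $\tau^j\in\check C^0(\cB')$ is not a $\partial$-boundary.

\pf Suppose $\tau^j=\partial\eta$, where $\eta=\sum\eta_i$ and $\eta_i\in\check C^i(\cB')$. Taking homogeneous components, we may assume that $\eta_i$ has weight $-j-1-i$.

Say that $\eta$ has \emph{level} $\ell$ if each $\eta_i$ takes values in $F^{\ell-i}$. Certainly $\eta$ has level $0$. We claim that if $\eta$ has level $\ell<2j$, then it can be changed by a boundary so as to have level $\ell+1$.

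Let $i$ be the largest index for which $\eta_i$ does not take values in $F^{\ell+1-i}$. Put $p=\ell-i$, so that $0\leq p<2j$. By the choice of $i$, $\eta_{i+1}$ takes values in $F^p$. By Proposition 4, $\delta\eta_i=\pm D\eta_{i+1}$ takes values in $F^{p+1}$. Thus $\eta_i$ defines a \v Cech cocycle with values in $F^p/F^{p+1}$.

This quotient is a direct sum of sheaves $\tau^e\mu\,\Omega^a$. Here $\mu$ is a monomial in the $t_\alpha$ and $\xi(u)$, and both $2e$ and $3a$ are at most $p$. If $\mu$ has length $g$, the part of weight $-j-1-i$ in this summand is $\Omega^a_m$, with
$$m=e-j-1-i-a-g<0.$$
Moreover $i+a\leq\ell\leq2j-1<c-1$. By (\ref{van}) the cocycle is a coboundary.

So there is a cochain $\zeta\in\check C^{i-1}(\cB')$, with values in $F^p$ and of the same weight as $\eta_i$, such that $\eta_i-\delta\zeta$ takes values in $F^{p+1}$. (If $i=0$ then $\zeta=0$.) Since $D\zeta$ takes values in $F^{p+1}$, the cochain $\eta-\partial\zeta$ still has level $\ell$. It satisfies the condition for level $\ell+1$ in all \v Cech degrees $\geq i$. Descending induction on $i$ proves the claim.

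We may therefore assume that $\eta$ has level $2j$. Then $\eta_0$ takes values in $F^{2j}$, and so $\tau^j=D\eta_0=0$ in $\cB'$. This is a contradiction. \fin

\pfof{Theorem 1} Let $U$ be a finite intersection of open sets in the cover of $\widehat Y$. Since $U$ is affine, the functions $\pi^*u$ generate the unit ideal of $\cO(U)$. The $\xi(u)$ are nilpotent in $\cB'(U)$, so the elements $u\in V^\ev$ generate the unit ideal of $\cB'(U)$. By Proposition 3, $P_\tau\otimes_{A_\tau}\cB'(U)$ is acyclic.

The cover is finite, so the total \v Cech complex of $P_\tau\otimes_{A_\tau}\cB'$ is acyclic as well. In particular $1$ is a boundary in it. Applying $\rho_\tau\otimes\mathrm{id}$, we see that $\tau^j$ is a boundary in $\check C(\cB')$. By Proposition 5, $2j\geq c$. \fin

\section{Proof of Theorem 3}

\emph{In this section $k=\mathbb Q$, $V=V^{\geq2}$ has finite type, and $R$ is the radical of $L$.}

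\vspace{3mm}
We keep the decomposition $V=W\oplus T$ of Section 1. Restriction to $R_\od$ is the algebra morphism $\land V\to\land T^\ev$ which kills $W$ and $V^\od$. Let $t_1,\dots,t_r$ be a basis of $T^\od$, and let $q_i$ and $g_i$ be the restrictions of $d_2t_i$ and $d_3t_i$. By (\ref{ideal}), the restriction of $d_2W$ is zero.

\st{Proposition 6.} For $w\in W$, the restriction of $d_3w$ lies in the ideal $(q_1,\dots,q_r)$.

\pf Let $\psi:\land V\to\land T^\ev/(q_1,\dots,q_r)$ be the induced morphism. Then $\psi d_2=0$, and we must show that $\psi d_3W=0$.

Choose $N$ with $R_{\geq N}=0$. For $y\in L_{\geq N}$, let $\partial_y$ be the derivation of $\land V$ extending the linear form $sy$. Since $\psi d_2=0$, the map $\psi\partial_yd_2$ is a $\psi$-derivation. On $V$ it is dual to $[y,-]:R_\od\to L$, and this map is zero because it lands in $R_{\geq N}$. So $\psi\partial_yd_2=0$. The relation $d_2d_3+d_3d_2=0$ now gives
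$$\psi\partial_yd_3d_2=0.$$

Let $\lambda$ be a homogeneous linear form on the target of $\psi$, and define $a\in L$ by $sa=\lambda\psi d_3|_V$. Because $\psi(W)=0$, for $w,w'\in W$ we have
$$\lambda\psi\partial_y(d_3w\cdot w')=\pm\langle w,sa\rangle\langle w',sy\rangle,$$
with the Koszul sign. Hence, by (\ref{ideal}), for $v\in W$,
$$0=\lambda\psi\partial_yd_3d_2v=\pm\langle v,s[a,y]\rangle .$$
Thus $[a,y]\in R$, and so $[a,y]=0$ for degree reasons.

We have shown that $a$ centralizes the ideal $L_{\geq N}$. This centralizer is an ideal. It is solvable, since its intersection with $L_{\geq N}$ is abelian and $L/L_{\geq N}$ is nilpotent. Therefore $a\in R$, which means that $\lambda\psi d_3W=0$. \fin

\pfof{Theorem 3} By hypothesis, Proposition 2 applies with $j=1$. Extend scalars to $\mathbb C$, and suppose that $\dim R_\od>r$.

The $r$ polynomials $q_i+g_i$ then vanish on a curve through the origin of $R_\od$. Parametrize a branch of that curve as $s^mx(s)$, where $m\geq1$ and $x(s)$ is a formal power series with $x(0)\neq0$. Then
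\begin{equation}\label{arc}
q_i(x(s))+s^mg_i(x(s))=0.
\end{equation}
Give $B=\mathbb C[s]/(s^{2m})$ the zero differential, and define an algebra morphism $A_\tau/(\tau^2)\to B$ by
$$\tau\mapsto s^m,\qquad V^\od\mapsto0,\qquad u\mapsto u(x(s))\quad(u\in V^\ev).$$
It kills the differentials of the even generators by parity, and those of the $t_i$ by (\ref{arc}). It kills the differentials of the elements of $W^\od$ by Proposition 6, because each $q_i(x(s))$ is divisible by $s^m$. So it is a morphism of cdga's.

Since $x(0)\neq0$, Proposition 3 shows that $1$ is a boundary in $P_\tau\otimes_{A_\tau}B$. Applying $\rho_\tau\otimes\mathrm{id}$, we find that $s^m$ is a boundary in $B$. This is false. \fin

\section{Local rings}

We use the following facts from \cite[\S\S7.2, 10.2]{Av98} and \cite[Theorem 4.2]{Av84}. Suppose $S=Q/I$, where $(Q,\mathfrak n,k)$ is a regular local ring and $I\subset\mathfrak n^2$.
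\begin{enumerate}
\item[(a)] There is a quasi-isomorphism $Q\otimes\land X\to S$ in which $X$ has finite type and positive homological degrees, and $dX\subset(\mathfrak n,X)^2$.
\item[(b)] The Lie algebra $\pi^*(S)$ is dual to $\mathfrak n/\mathfrak n^2\oplus X$, with bracket dual to the quadratic part of $d$. Accordingly $\pi^{\geq2}(S)$ is the homotopy Lie algebra of the minimal algebra $\land X=k\otimes_Q(Q\otimes\land X)$.
\end{enumerate}

\pfof{Theorem 4} By Theorem 1, Proposition 1 and (\ref{krull}), it is enough to exhibit in each case a minimal algebra $A$ with the given homotopy Lie algebra and with $\cat A\leq n$.

\vspace{2mm}
(i) Completion changes neither $\pi^*(S)$ nor $n$, so we may take $Q$ to be a power series ring over $k$. Let $A=\land X$. Then $H(A)=\mathrm{Tor}^Q(k,S)$ vanishes above degree $n$, by the Auslander--Buchsbaum formula. The ideal $J=A_{>n}+d(A_{n+1})$ is therefore acyclic, and it contains $\land^{>n}X$. The quasi-isomorphism $A\to A/J$ thus factors through $A/\land^{>n}X$, and $\cat A\leq n$.

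\vspace{2mm}
(ii) Here $S$ is artinian and contains a coefficient field. So we may take $Q$ to be the localization at the origin of a polynomial ring $k[x_1,\dots,x_q]$. Multiplying the generators in $X$ successively by units of $Q$, we arrange that $d$ has polynomial coefficients. Then $A=k[x_1,\dots,x_q]\otimes\land X$ is a minimal algebra $\land V$, with the $x_i$ in degree zero. Its homotopy Lie algebra is $\pi^*(S)$.

The map $A\to S$ kills $X$, and $\mathfrak m^{n+1}=0$, so it kills $\land^{>n}V$. Expansion in power series maps $Q\otimes\land X$ to $\widehat A$. The required factorization is
$$A\to A/\land^{>n}V\to S\stackrel{\simeq}{\longleftarrow}Q\otimes\land X\to\widehat A.$$
\fin

\section{Appendix: Resolutions and vanishing}

We use the standard properties of semifree modules \cite[\S6]{RHT}. The first lemma rests on the usual model of the diagonal \cite[\S15(c)]{RHT}. Let $A=(\land V,d)$ be a minimal algebra, and let $V'$ and $\overline V$ be copies of $V$ with $|v'|=|v|$ and $|\overline v|=|v|-1$.

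\st{Lemma A.1.} For $n\geq0$ the algebra $P=A\otimes(\land V'/\land^{>n}V')\otimes\land\overline V$ has a differential $D$, extending $d$ on $V$ and on $V'$, with the following properties.
\begin{enumerate}
\item[(i)] For each basis vector $v$, $D\overline v=v'-v-r_v$. The element $r_v$ involves only generators indexed by vectors preceding $v$, and it lies in the ideal generated by $V_{<v}$ and $V'_{<v}$.
\item[(ii)] The map given by $v,v'\mapsto v$ and $\overline v\mapsto0$ makes $P$ a semifree resolution of the $A$-module $A/\land^{>n}V$.
\item[(iii)] For $n=0$, the part $D_2$ of $D$ of weight one makes $\overline C=C\otimes\land\overline V$ a semifree resolution of $k$ over $C$.
\end{enumerate}

\pf Let $\Gamma=A\otimes\land(\overline V\oplus D\overline V)$. Let $\sigma$ be the derivation with $\sigma v=\overline v$ and $\sigma\overline v=\sigma D\overline v=0$. Then $\Theta=\sigma D+D\sigma$ commutes with $D$ and kills $\overline V$ and $D\overline V$. It satisfies $\Theta v=D\overline v+\sigma dv$, and so it is locally nilpotent, by induction along the basis. Put
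$$v'=e^\Theta v=v+D\overline v+r_v .$$
Since $dv\in\land^{\geq2}V_{<v}$, the element $r_v$ involves only earlier generators and lies in the ideal generated by $V_{<v}$ and $D\overline V_{<v}$. By induction we may replace the generators $D\overline v$ by the $v'$. This gives $\Gamma=A\otimes A'\otimes\land\overline V$, where $A'=e^\Theta A$, and (i) holds in $\Gamma$.

The quasi-isomorphism $\Gamma\to A$ which kills $\overline V$ and $D\overline V$ sends $v'$ to $v$. It is a map of semifree $A'$-modules, and so it remains a quasi-isomorphism after applying $-\otimes_{A'}(A'/\land^{>n}V')$. This yields $P$, which is $A$-semifree by (i). Finally, (i) shows that $\overline C$ is freely generated by the $\overline v$ and the $D_2\overline v$. Hence its homology is $k$. \fin

\vspace{3mm}
For the last two statements, $k$ is algebraically closed of characteristic zero and $X$ is an irreducible projective variety over $k$.

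\st{Theorem A.2} (\cite[Theorem 3.36 and Proposition 3.9.1]{Ko}). There is a birational morphism $f:Y\to X$ from a smooth projective variety, which is an isomorphism over the smooth locus, and for which $E=f^{-1}(\mathrm{Sing}\,X)_{\mathrm{red}}$ is a divisor with simple normal crossings. It can be chosen so that every algebraic group action on $X$ lifts to $Y$.

\st{Theorem A.3} (Steenbrink \cite[Theorem 2(a)]{St}). With this notation, let $\cL$ be the pull-back to $Y$ of an ample line bundle on $X$. Then
$$H^i(Y,\Omega^a_Y(\log E)(-E)\otimes\cL)=0\qquad\mbox{for }i+a>\dim Y.$$
Equivalently, by Serre duality,
$$H^i(Y,\Omega^a_Y(\log E)\otimes\cL^{-1})=0\qquad\mbox{for }i+a<\dim Y.$$

\vspace{2mm}\noindent
Theorem A.3 is stated in \cite{St} over $\mathbb C$, and it holds over $k$ by the Lefschetz principle.

\begin{thebibliography}{99}

\bibitem{Av84} L.~L. Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque 113--114 (1984), 15--43.

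\bibitem{Av98} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A.~K. Singh and W. Zhang, \emph{Stabilization of the cohomology of thickenings}, Amer. J. Math. 141 (2019), 531--561.

\bibitem{DS} M. Duflo and V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem{FH18} Y. F\'elix and S. Halperin, \emph{The depth and LS category of a topological space}, Math. Scand. 123 (2018), 220--238.

\bibitem{FHG} Y. F\'elix and S. Halperin, \emph{A note on Gorenstein spaces}, arXiv preprint, 2018.

\bibitem{FH22} Y. F\'elix and S. Halperin, \emph{Enriched differential Lie algebras in topology}, arXiv:2208.12171.

\bibitem{FHJLT} Y. F\'elix, S. Halperin, C. Jacobsson, C. L\"ofwall and J.-C. Thomas, \emph{The radical of the homotopy Lie algebra}, Amer. J. Math. 110 (1988), 301--322.

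\bibitem{RHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{RHTII} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory II}, World Scientific, 2015.

\bibitem{FrH} J. Friedlander and S. Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. 53 (1979), 117--133.

\bibitem{GJ} S. Ghorbal and B. Jessup, \emph{Estimating the rational LS-category of elliptic spaces}, Proc. Amer. Math. Soc. 129 (2001), 1833--1842.

\bibitem{Ko} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Ann. of Math. Studies 166, Princeton University Press, 2007.

\bibitem{Sim} F. Simoncini, \emph{A counter-example to a conjecture of F\'elix}, J. Pure Appl. Algebra 215 (2011).

\bibitem{St} J.~H.~M. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque 130 (1985), 330--341.

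\end{thebibliography}

\end{document}
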